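\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A two-point inequality for the Cheng--Yau metric]{A two-point inequality and curvature of the Cheng--Yau metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klartag and Kolesnikov extended Calabi's theorem on hyperbolic affine spheres from cones to arbitrary proper convex domains: if $\Phi$ is the Cheng--Yau solution of $e^{\Phi} = \det D^2 \Phi$, then the Bakry-\'Emery tensor of $(D^2\Phi, e^{\Phi}dx)$ is non-positive. We give a short proof which uses neither Laplacians of tensors nor comparison geometry. The scalar maximum principle yields a sharp inequality between the Hessians of $\Phi$ at two arbitrary points, and the curvature bound is the second-order term of this inequality on the diagonal.
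\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic toric K\"ahler-Einstein equation
\begin{equation}
\label{HKE}
e^{-\alpha \Phi} = \det D^2 \Phi, \qquad \alpha<0,
\end{equation}
has a distinguished solution on every open convex domain $\Omega \subset \RR^n$ which is proper, i.e., contains no line. This is the Cheng--Yau solution: the unique smooth convex solution which tends to $+\infty$ at $\partial\Omega$ and for which the metric $h = D^2\Phi$ is complete. We equip $(\Omega,h)$ with the measure $\mu = e^{-\alpha\Phi}dx = e^{-\alpha\Phi/2}\, d vol_h$. The Bakry-\'Emery tensor of the resulting metric measure space is
$$
\Ric_\mu = \Ric + \frac{\alpha}{2} \nabla^2_h \Phi,
$$
where $\Ric$ and $\nabla_h^2$ are the Ricci tensor and the Hessian of $h$. The aim of this note is to give an elementary proof of the following result.

\begin{theorem}[Klartag, Kolesnikov \cite{KK}]
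\label{mainth}
Let $\Omega \subset \RR^n$ be a proper open convex domain, let $\alpha<0$, and let $\Phi$ be the Cheng--Yau solution of (\ref{HKE}) on $\Omega$. Then
$$
\Ric_\mu \le 0.
$$
\end{theorem}

When $\Omega$ is a cone, the level sets of $\Phi$ are hyperbolic affine spheres and one recovers a classical theorem.

\begin{corollary}[Calabi \cite{Calabi2}, see also \cite{Fox}, \cite{Lof}]
\label{sph}
If, in addition, $\Omega$ is a cone, then $h$ and its restrictions to the level sets of $\Phi$ have non-positive Ricci tensors.
\end{corollary}

All proofs of these statements known to us follow the method of Calabi \cite{Calabi1}, \cite{Calabi2}; see \cite{Fox}, \cite{KK} and, for cocompact affine spheres, the recent paper \cite{Tam}. One computes the Laplacian of the cubic form $\Phi_{ijk}$, which amounts to differentiating the equation three times. One then finds the Laplacian of $\Phi_{iab}\Phi_j^{ab}$, arranges the quartic terms into squares, and applies a maximum principle for tensors. Non-compactness is handled by a comparison theorem for the Laplacian of the distance function.

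We avoid these steps by comparing $h$ at two different points. For $x,y\in\Omega$ let $s_1^2,\dots,s_n^2$, where $s_i>0$, be the eigenvalues of $D^2\Phi(x)^{-1}D^2\Phi(y)$, and set
$$
F(x,y) = s_1+\dots+s_n, \qquad w(x,y) = n + \frac12 \langle \nabla\Phi(y), y-x\rangle .
$$

\begin{theorem}
\label{twopoint}
Under the assumptions of Theorem \ref{mainth} with $\alpha=-1$,
\begin{equation}
\label{Fw}
F(x,y) \le w(x,y) \qquad \text{for all } x,y\in\Omega.
\end{equation}
\end{theorem}

The inequality is sharp: on the positive orthant $\Phi = \sum_i \log(2/x_i^2)$, and both sides equal $\sum_i x_i/y_i$. It implies Theorem \ref{mainth}, because
$$
(F-w)(y+v,y) = \frac12 \Ric_\mu(v,v) + O(|v|^3).
$$
To prove (\ref{Fw}) we move $x$ and $y$ simultaneously, as affine functions of a parameter $t\in\RR^n$. Differentiating the equation twice, we find that the ordinary Laplacian in $t$ satisfies $\Delta w = w-F$ and, in the barrier sense, $\Delta \log F \ge 0$. Hence $F \le w$ at any maximum point of $F/w$, and a cut-off made from $\Phi$ itself takes care of the boundary. For bounded $\Omega$ the proof needs only calculus and linear algebra. Unbounded domains are reached by exhaustion, using the Cheng--Yau theorem which defines $\Phi$.

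We have not met (\ref{Fw}) in the literature, but the techniques have well-known sources. Two-point maximum principles are surveyed in \cite{And}; for a recent application of multi-point functions to second derivative estimates for the Monge-Amp\`ere equation see \cite{HLT}. Lemma \ref{onepoint} is a coordinate version of the harmonicity of the Gauss map (cf.\ \cite{RV}), and Proposition \ref{key} is guided by the principle that a convex function of a harmonic map is subharmonic. Lemma \ref{concave} is an instance of Korevaar's concavity maximum principle \cite{Kor}. The concluding argument is modelled on Ahlfors' proof of the Schwarz lemma \cite{Ahl}.

\section{Notation and known results}

If $\Phi$ solves (\ref{HKE}), then $|\alpha|\Phi + n\log|\alpha|$ solves
\begin{equation}
\label{KE}
e^{\Phi} = \det D^2\Phi.
\end{equation}
This substitution multiplies $h$ and $\mu$ by constants and leaves $\Ric_\mu$ unchanged, so from now on $\alpha=-1$. The following statement is, up to the same normalization, Theorem 1.3 in the arXiv version of \cite{Fox}.

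\begin{theorem}[Cheng, Yau \cite{CY1}, \cite{CY2}]
\label{CYth}
On a proper open convex domain $\Omega\subset\RR^n$, equation (\ref{KE}) has exactly one smooth convex solution $\Phi$ which tends to $+\infty$ at $\partial\Omega$ and has a complete Hessian metric. Every convex $C^2$ solution $\Psi$ of (\ref{KE}) on $\Omega$ satisfies $\Psi\le\Phi$.
\end{theorem}

\begin{remark}
{\rm This is the solution treated in \cite{KK}, where its completeness is used in the proof, although the statement mentions only the boundary condition. On an unbounded domain that condition alone is not enough: for each $c>0$ the function $\log(2c^2/\sinh^2 cx)$ solves (\ref{KE}) on $(0,\infty)$, blows up at $0$, and has $\Ric_\mu = c^2dx^2$. On bounded domains we use only the boundary condition.}
\end{remark}

Subscripts of functions denote partial derivatives, and indices are raised by the inverse $(\Phi^{ij})$ of $D^2\Phi$. The symbols $\nabla$, $D^2$, $\Delta$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are Euclidean unless they carry the subscript $h$. As in \cite{KK}, we put $g_{ij} = \Phi_{iab}\Phi_j^{ab}$.

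Let us recall the standard formula for $\Ric_\mu$. The Christoffel symbols of $h$ are $\Gamma_{ij}^k = \frac12\Phi^k_{ij}$, or $\Gamma_i = \frac12 h^{-1}\partial_i h$ in matrix form. Thus the curvature operator is $\partial_i\Gamma_j - \partial_j\Gamma_i + [\Gamma_i,\Gamma_j] = -[\Gamma_i,\Gamma_j]$. Since $\Phi^a_{ak} = \Phi_k$ by (\ref{KE}), we get
$$
\Ric_{ij} = \frac14\bigl(g_{ij} - \Phi^k_{ij}\Phi_k\bigr), \qquad (\nabla_h^2\Phi)_{ij} = \Phi_{ij} - \frac12\Phi_{ij}^k\Phi_k,
$$
and therefore
\begin{equation}
\label{BE}
\Ric_\mu = \frac14\, g - \frac12\, h.
\end{equation}

\section{Laplacians for two-point functions}

The computations of this section are local and apply to any smooth convex solution of (\ref{KE}). By a {\it frame} at $x$ we mean a matrix $P$ with $P^T D^2\Phi(x) P = \Id$.

\begin{lemma}
\label{onepoint}
Let $P$ be a frame at $x$. For small $t\in\RR^n$ set $\varphi(t) = \Phi(x+Pt)$ and write $D^2\varphi(t) = e^{2X(t)}$, where $X(t)$ is symmetric. Then at $t=0$
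$$
X = 0, \qquad \Delta\varphi_i = \varphi_i, \qquad \Delta X = \frac12\Id .
$$
\end{lemma}
\begin{proof}
We have $D^2\varphi(0)=\Id$ and $\log\det D^2\varphi = \varphi - \varphi(0)$. Differentiating the last identity once and twice, we obtain at $t=0$
$$
\Delta\varphi_i = \varphi_i, \qquad \Delta\varphi_{ij} - \sum_{k,l}\varphi_{ikl}\varphi_{jkl} = \delta_{ij}.
$$
The second relation can be written as $\Delta(D^2\varphi) - \sum_k (\partial_k D^2\varphi)^2 = \Id$. Since $D^2\varphi = \Id + 2X + 2X^2 + O(|t|^3)$, at the origin $\partial_k D^2\varphi = 2X_k$ and $\Delta(D^2\varphi) = 2\Delta X + 4\sum_k X_k^2$. Hence $2\Delta X = \Id$.
\end{proof}

\begin{lemma}
\label{taylor}
For fixed $y\in\Omega$ and $v\to0$,
$$
(F-w)(y+v,y) = \frac12\Ric_\mu(v,v) + O(|v|^3),
$$
where $\Ric_\mu$ is evaluated at $y$.
\end{lemma}
\begin{proof}
Take a frame $P$ at $y$, define $\varphi$ and $X$ as above, and write $v=Pt$. Then
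$$
F(y+v,y) = \Tr e^{-X(t)} = n - \Tr X + \frac12\Tr X^2 + O(|t|^3).
$$
Up to errors $O(|t|^3)$,
\begin{align*}
2\Tr X &= \varphi(t)-\varphi(0) = \langle\nabla\Phi(y),v\rangle + \frac12 h(v,v),\\
4\Tr X^2 &= \sum_{k,l}\Bigl(\sum_i \varphi_{ikl}(0)\,t_i\Bigr)^2 = g(v,v).
\end{align*}
So $F - w = \frac18 g(v,v) - \frac14 h(v,v) + O(|v|^3)$, and it remains to use (\ref{BE}).
\end{proof}

Now fix $x,y\in\Omega$. Two positive definite quadratic forms can be diagonalized simultaneously, so there are frames $P$ at $x$ and $Q$ at $y$ such that
$$
P = QS, \qquad S = \operatorname{diag}(s_1,\dots,s_n), \qquad \Tr S = F(x,y).
$$
We regard functions on $\Omega\times\Omega$ as functions of a small $t\in\RR^n$ by means of the map
\begin{equation}
\label{motion}
t\mapsto (x+Pt,\ y+Qt).
\end{equation}

\begin{proposition}
\label{key}
There is a smooth positive function $f(t)\le F(t)$, defined near $t=0$, such that at $t=0$
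$$
f = F, \qquad \Delta\log\frac{f}{w} \ge \frac{F}{w} - 1,
$$
provided $w(x,y)>0$.
\end{proposition}
\begin{proof}
Set $\varphi(t) = \Phi(x+Pt)$, $\psi(t) = \Phi(y+Qt)$ and write $D^2\varphi = e^{2X}$, $D^2\psi = e^{2Y}$. With $c = Q^{-1}(y-x)$ we have
$$
w(t) = n + \frac12\bigl\langle \nabla\psi(t),\ c + (\Id - S)t\bigr\rangle .
$$
By Lemma \ref{onepoint}, at $t=0$
\begin{equation}
\label{Lw}
\Delta w = \frac12\langle\nabla\psi,c\rangle + \Tr(\Id-S) = w - F,
\qquad\text{hence}\quad \Delta\log w \le 1 - \frac Fw .
\end{equation}

Next, the matrix
$$
D^2\Phi(x+Pt)^{-1}D^2\Phi(y+Qt) = Q\,Se^{-2X}Se^{2Y}\,Q^{-1}
$$
is similar to $MM^T$, where $M = e^{Y}Se^{-X}$. Thus $F(t)$ is the sum of the singular values of $M$. This sum is at least
$$
f(t) := \Tr M = \Tr\bigl(Se^{-X}e^{Y}\bigr),
$$
with equality at $t=0$. The matrices $S,X,Y$ are symmetric, so $\Tr(SXY) = \Tr(SYX)$. Expanding the exponentials, we therefore get
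$$
f = \Tr\Bigl[S\Bigl(\Id + Z + \frac12 Z^2\Bigr)\Bigr] + O(|t|^3), \qquad Z = Y-X.
$$
By Lemma \ref{onepoint}, both $Z$ and $\Delta Z$ vanish at $t=0$. At this point, consequently,
$$
f = \Tr S, \qquad f_k = \Tr(SZ_k), \qquad \Delta f = \sum_k \Tr(SZ_k^2).
$$
The Cauchy inequality $\bigl(\Tr(SZ_k)\bigr)^2\le \Tr S\cdot\Tr(SZ_k^2)$ gives $|\nabla f|^2\le f\Delta f$, that is, $\Delta\log f\ge0$. Together with (\ref{Lw}) this proves the claim.
\end{proof}

\section{Non-positivity of $\Ric_\mu$}

To apply the maximum principle we need to know that $w>0$ and that $\Phi$ can serve as a cut-off. Both facts come from one lemma.

\begin{lemma}
\label{concave}
Let $\Omega$ be bounded and let $\Phi$ be a smooth convex solution of (\ref{KE}) tending to $+\infty$ at $\partial\Omega$. Then $\rho = e^{-\Phi/(2n)}$ is concave. In particular,
$$
w>0, \qquad |\nabla_h\Phi|_h^2\le 2n.
$$
\end{lemma}
\begin{proof}
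We may assume that $0\in\Omega$. Fix $\lambda,\kappa,a,b>0$ with $\lambda+\kappa<1$ and $a+b=1$. For $x,y\in\Omega$ the point $z=\lambda x+\kappa y$ stays in a compact subset of $\Omega$. Hence the function
$$
a\Phi(x) + b\Phi(y) - \Phi(z) = 2n\log\frac{\rho(z)}{\rho(x)^a\rho(y)^b}
$$
attains its minimum at some $(x,y)\in\Omega\times\Omega$. Put $A = D^2\Phi(x)^{-1/2}$, $B = D^2\Phi(y)^{-1/2}$ and $N=\lambda A+\kappa B$. Along $t\mapsto(x+At,y+Bt)$ this function has a non-negative Hessian at $t=0$, which means that $N\, D^2\Phi(z)\, N\le\Id$. Take determinants and recall that $\rho = (\det D^2\Phi)^{-1/(2n)}$. By Minkowski's determinant inequality and the arithmetic-geometric mean inequality,
$$
\rho(z) \ge (\det N)^{1/n} \ge \lambda\rho(x)+\kappa\rho(y) \ge \Bigl(\frac{\lambda\rho(x)}{a}\Bigr)^{a}\Bigl(\frac{\kappa\rho(y)}{b}\Bigr)^{b}.
$$
By minimality, the inequality between the two outer terms holds for all $x,y\in\Omega$. Given $x$ and $y$, choose $a,b$ proportional to $\lambda\rho(x),\kappa\rho(y)$. This gives $\rho(\lambda x+\kappa y)\ge\lambda\rho(x)+\kappa\rho(y)$, and concavity follows as $\kappa\to1-\lambda$.

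Finally, $D^2\rho\le0$ means that $\nabla\Phi\otimes\nabla\Phi\le 2n\,D^2\Phi$, which is the gradient bound, and
$$
0<\rho(x)\le\rho(y)+\langle\nabla\rho(y),x-y\rangle = \frac1n\,\rho(y)\,w(x,y). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{twopoint}]
Suppose first that $\Omega$ is bounded. For $\varepsilon>0$ set
$$
\eta(x,y) = 1-\varepsilon\bigl(\Phi(x)+\Phi(y)-2\min\Phi\bigr)\le 1.
$$
The set $\{\eta\ge0\}$ is compact, and the continuous function $\eta^2F/w$ attains its maximum over this set at a point $(x,y)$ where $\eta>0$. Move this point according to (\ref{motion}). Since $P$ and $Q$ are frames, at $t=0$ we have $\Delta\eta=-2n\varepsilon$ and, by Lemma \ref{concave}, $|\nabla\eta|^2\le 8n\varepsilon^2$. With $f$ from Proposition \ref{key}, the smooth function $\eta^2f/w$ has a local maximum at $t=0$. Therefore
$$
0\ge\Delta\log\frac{\eta^2 f}{w}\ge\frac Fw-1-\frac{4n\varepsilon}{\eta}-\frac{16n\varepsilon^2}{\eta^2}.
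$$
It follows that $\eta^2F/w\le 1+4n\varepsilon+16n\varepsilon^2$ at the maximum point, and thus on all of $\{\eta\ge0\}$. As $\varepsilon\to0$ we have $\eta\to1$ pointwise, and (\ref{Fw}) follows.

Now let $\Omega$ be unbounded. For large $m$ let $\Phi^{(m)}$ be the Cheng--Yau solution on $\Omega_m=\Omega\cap\{|x|<m\}$. By Theorem \ref{CYth}, $\Phi\le\Phi^{(m+1)}\le\Phi^{(m)}$ on $\Omega_m$, so these functions decrease to a convex function $\Psi\ge\Phi$ on $\Omega$. We claim that they converge in $C^2$ on each closed ball $K\subset\Omega$. All bounds below are uniform in large $m$.

The functions $\Phi^{(m)}$ are bounded near $K$, so by convexity their gradients are bounded on $K$. Inequality (\ref{Fw}) for $\Phi^{(m)}$ then bounds every $s_i$, that is,
$$
D^2\Phi^{(m)}(y)\le C\,D^2\Phi^{(m)}(x), \qquad x,y\in K.
$$
Take traces and integrate over $x\in K$. The integral $\int_K\Delta\Phi^{(m)}dx$ is bounded by the divergence theorem, so the Hessians are bounded on $K$. Further, (\ref{Fw}), Lemma \ref{taylor} and (\ref{BE}) show that $g\le2h$ for $\Phi^{(m)}$. Taking the trace we get $|D^3\Phi^{(m)}|^2_{h}\le2n$, where $h=D^2\Phi^{(m)}$ is bounded from above. Hence the third derivatives are bounded on $K$, and the claim follows from the Arzel\`a--Ascoli theorem.

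Thus $\Psi$ is a convex $C^2$ solution of (\ref{KE}) on $\Omega$ which satisfies (\ref{Fw}). By Theorem \ref{CYth} we have $\Psi\le\Phi$, so $\Psi=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
We may take $\alpha=-1$. By Theorem \ref{twopoint} and Lemma \ref{taylor}, for all $y\in\Omega$ and $v\in\RR^n$,
$$
\Ric_\mu(v,v) = \lim_{\tau\to0}\frac{2}{\tau^2}\,(F-w)(y+\tau v,y)\le0. \qedhere
$$
\end{proof}

\subsection{The case of a cone}

For the reader's convenience we recall how Calabi's theorem follows (cf.\ \cite{KK}, \cite{Lof}).

\begin{proof}[Proof of Corollary \ref{sph}]
By uniqueness, $\Phi(\lambda x)=\Phi(x)-2n\log\lambda$ for $\lambda>0$. Differentiation gives $\Phi_{ij}x^j=-\Phi_i$ and $\Phi_{ijk}x^k=-2\Phi_{ij}$. Hence $\nabla_h\Phi=-x$ and $\nabla^2_h\Phi=0$, so that $\Ric=\Ric_\mu\le0$. Since $\nabla_h\Phi$ is a non-zero parallel field, $h$ is locally the product of a line and a level set of $\Phi$. The Ricci tensor of the level set is therefore the restriction of $\Ric$.
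\end{proof}

\end{document}
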